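\documentclass[12pt]{article}

\usepackage{amsmath}

\title{Bounds on the string tension and on the deconfinement temperature from causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
The decrease of the colorelectric string tension $\sigma(T)$ below the deconfinement temperature $T_c$ is studied without a model of the vacuum and without an expansion in $T$. For $SU(N_c)$ gluodynamics in a periodic tube of cross section $w^2$, locality and Lorentz invariance imply that $\sigma_k(T)-w^2P(T)$ is a concave function of $T^2$, where $P$ is the pressure and $k$ is the electric flux. Sectors with large $k$ allow one to eliminate the pressure at large $N_c$, so that $\sigma(T)$ itself is concave in $T^2$ in the whole confined phase. Together with the L\"uscher term this gives $\sigma_0(1-T^2/T_c^2)\le\sigma(T)\le\sigma_0-\pi T^2/3$ and $T_c^2\le 3\sigma_0/\pi$. It also follows that the amount of gluon condensate expelled by the string can only grow with $T$. These relations replace the postulated vacuum dominance mechanism and exclude its law $\sigma^2=\sigma_0^2(1-T^4/T_c^4)$ below about $0.8\,T_c$. The bounds are compared with published $SU(12)$ lattice data.
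\end{abstract}

\section{Introduction}

The free energy of two static quarks in the confined phase grows linearly at large distances. Its slope $\sigma(T)$ falls with temperature from the value $\sigma_0=\sigma(0)$ and is zero above $T_c$. A theory of deconfinement has to explain the shape of this function and to relate $T_c$ to the scale of confinement.

Lukashov and Simonov \cite{LS} approached this problem within the method of field correlators \cite{DS}. They postulated the vacuum dominance mechanism (VDM), in which the hadron pressure $P_h(T)$ grows at the expense of the gluon condensate $G_2(T)$. With the relation $G_2\propto\sigma^2$ they obtained
\be
\frac{\sigma^2(T)}{\sigma_0^2}=1-\frac{P_h(T)}{P_h(T_c)}\approx 1-\frac{T^4}{T_c^4},
\label{vdm}
\ee
and left the derivation of the VDM from field theory as an open problem.

The best model-independent information on $\sigma(T)$ comes from the effective theory of long strings \cite{L81,PA,DFG,AK}. In four dimensions it gives \cite{EM}
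\be
\sigma(T)=\sigma_0\sqrt{1-\frac{2\pi T^2}{3\sigma_0}}-\frac{128\pi^6\alpha_3}{225}\,\frac{T^8}{\sigma_0^3}+O(T^{10}),
\label{est}
\ee
where the $S$-matrix bootstrap bounds $\alpha_3$ from below (see also \cite{BEG}). This is an asymptotic series for $T\to0$, and it does not bound $\sigma$ at any given temperature. The sign conditions of Cheung and Rosen \cite{CR} also concern coefficients of a low-temperature expansion. Albert and Homrich \cite{AH} derived a causality bound on the energy of an open flux tube in integrable models. They asked whether the inequality $Z\ge Z_{\rm free}$ for the partition function holds without integrability.

Below we obtain restrictions on $\sigma(T)$ which hold up to $T_c$. Consider gluodynamics with two transverse directions compactified on circles of length $w$. Let $\sigma_k(T)$ be the tension of $k$ units of electric flux, with $\sigma=\sigma_1$, and let $P(T)$ be the pressure. The relation which takes the place of the VDM is
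\be
\Phi_k(T)\equiv\sigma_k(T)-w^2P(T)\quad\mbox{is concave in }T^2 .
\label{main1}
\ee
It holds for all $N_c$, $k$, $w$ and $T$. Our main result is that the pressure can be removed from it at large $N_c$:
\be
\sigma(T)\quad\mbox{is concave in }T^2\mbox{ for }0\le T<T_c \qquad (N_c=\infty).
\label{main2}
\ee
The derivation uses the standard properties of the gauge theory listed below as (A), (B) and (C). They include the existence of the continuum theory and confinement itself, which we assume and do not prove.

The closest earlier result is that of Delacr\'etaz, Fitzpatrick, Katz and Walters \cite{DFKW}. They noted that subluminal hydrodynamic sound makes the ratio of the entropy density to $T$ increasing in a two-dimensional field theory. This is the concavity of the total free energy in $T^2$, and we do not claim this two-dimensional statement as new. The link between causality and thermodynamic stability in moving frames is also known \cite{GAH}. The string tension, however, is a difference of two free energies, and the excess specific heat due to static sources has no definite sign in general \cite{Ch}. What is new here, to our knowledge, is the use of the flux sectors to overcome this difficulty, and the resulting bounds on $\sigma(T)$, on $T_c$ and on the condensate.

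We shall address the following questions:
\begin{description}
\item{(1)} Which relation between the string tension and the pressure follows from the gauge theory itself?
\item{(2)} How large can $T_c$ be for a given $\sigma_0$?
\item{(3)} Why does the fall of $\sigma(T)$ accelerate towards $T_c$, and what is the role of the gluon condensate in it?
\item{(4)} How do the answers compare with eq.~(\ref{vdm}) and with lattice data?
\end{description}

In section 2 we derive (\ref{main1}), without any use of hydrodynamics. In section 3 we derive (\ref{main2}) and the bounds on $\sigma(T)$ and $T_c$. Section 4 deals with the condensates and section 5 with the lattice data. The last section summarizes the results and their limitations.

\section{The string tension vs hadron pressure}

Let the Euclidean coordinates $(\tau,x)$ span a torus with periods $\beta(\cos\theta,\sin\theta)$ and $L(0,1)$, and keep the transverse size $w$ fixed. Denote by $Z^{(m)}$ the functional integral with the twist $e^{2\pi im/N_c}$ in the $(\tau,x)$ plane and no twist in the other planes. Following 't~Hooft \cite{tH}, one projects on the electric flux $k$ along $x$:
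\be
Z_k(\beta,L,\theta)=\frac1{N_c}\sum_{m}e^{-2\pi imk/N_c}Z^{(m)}
=\sum_n e^{-\beta[E_n(L)\cos\theta-ip_n(L)\sin\theta]} .
\label{Zk}
\ee
Here $E_n(L)$ and $p_n(L)$ are the energies and longitudinal momenta of all states with flux $k$ in a tube of length $L$. The index $k$ on the levels is omitted. Skewed tori of this kind were used for thermodynamics in \cite{GM}.

The general properties which we need are the following.
\begin{description}
\item{(A)} The continuum theory is invariant under Euclidean rotations, reflections and charge conjugation, and the sum (\ref{Zk}) converges at $\theta=0$ for all $\beta,L>0$. Gauge-invariant operators commute at spacelike separation. The flux is the only superselection charge of the tube. By this we mean that the lowest state of each sector is nondegenerate, and that bounded operators localized in intervals of $x$, with $x$ viewed as Euclidean time, generate the whole sector from this state.
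\end{description}
Reflection of $x$ combined with charge conjugation preserves $k$ and reverses $p_n$. The lowest state therefore has $p_0=0$.

The two periods of the torus are exchanged by a reflection of the plane. This changes the sign of $m$, which is restored by charge conjugation. Hence
\be
Z_k(\beta,L,\theta)=Z_k(L,\beta,\theta).
\label{dual}
\ee
Setting $\theta=0$ and $\beta=1/T$, one finds the free energy per unit length of the tube,
\be
f_k(T)=-\lim_{L\to\infty}\frac{T}{L}\ln Z_k(\beta,L,0)=\frac{E_0(\beta)}{\beta}.
\label{fk}
\ee
The string tensions and the longitudinal pressure are
\be
\sigma_k(T)=f_k(T)-f_0(T),\qquad w^2P(T)=f_0(0)-f_0(T).
\label{defs}
\ee
Thus $\sigma(T)/T$ is the mass governing the decay of the Polyakov loop correlator along $x$, as in lattice measurements. Since $Z^{(m)}>0$, one has $Z_k\le Z_0$ and $\sigma_k\ge0$. By (\ref{defs}), $\Phi_k(T)=f_k(T)-f_0(0)$, so we must show that $f_k$ is concave in $T^2$. This is done in three steps.

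\medskip
\noindent{\it Step 1. The levels satisfy}
\be
E_n(\beta)-E_0(\beta)\ge|p_n(\beta)| .
\label{spec}
\ee
The argument is the known one by which causality suppresses nonstatic thermal correlations, cf.\ \cite{CHM}. Take a long tube with flux $k$ at temperature $1/\beta$. Let $A$ be a bounded operator localized at $x\le0$. Let $B_r$ be its conjugate mirror image, shifted to $x\ge r$. With $x$ as Euclidean time, $A$ creates a state $\Psi_A$ from the lowest state on the circle $\beta$, and for $L\to\infty$
\be
\lan B_r(\tau)A\ran=\sum_n|\lan n|\Psi_A\ran|^2e^{-(E_n-E_0)r-ip_n\tau}.
\ee
The Fourier component of this function at a Matsubara frequency $\omega>0$ equals the retarded correlator at the frequency $i\omega$:
\be
\beta\sum_{n:\;p_n=\omega}|\lan n|\Psi_A\ran|^2e^{-(E_n-E_0)r}
=i\int_0^\infty dt\,e^{-\omega t}\lan[B_r(t),A]\ran ,
\label{ret}
\ee
where $t$ is real time. The commutator vanishes for $t<r$. The right side is therefore at most $2\|A\|^2e^{-\omega r}/\omega$ in modulus. All terms on the left are nonnegative, and letting $r\to\infty$ we see that each state which contributes has $E_n-E_0\ge\omega$. By (A), every state with $p_n=\omega$ contributes for some $A$. Negative momenta follow by reflection, and (\ref{spec}) is trivial for $p_n=0$.

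\medskip
\noindent{\it Step 2. The moving tube.} For real $\eta$, eq.~(\ref{spec}) gives on either circle
\be
E_n\cosh\eta-p_n\sinh\eta\ge E_0\cosh\eta+(E_n-E_0)e^{-|\eta|}.
\label{low}
\ee
For $\theta=\alpha-i\eta$ the modulus of a term in (\ref{Zk}) is
\[
\exp[-\beta\cos\alpha\,(E_n\cosh\eta-p_n\sinh\eta)].
\]
By (\ref{low}) and (A), the series on both sides of (\ref{dual}) converge uniformly on compact subsets of the strip $|\alpha|<\pi/2$. Both are analytic there, so (\ref{dual}) continues to $\theta=-i\eta$:
\be
{\cal Z}\equiv\sum_ne^{-\beta[E_n(L)\cosh\eta-p_n(L)\sinh\eta]}
=\sum_ne^{-L[E_n(\beta)\cosh\eta-p_n(\beta)\sinh\eta]} .
\label{boost}
\ee
This is the partition function of a medium moving along the tube with rapidity $\eta$. The second form and (\ref{low}) give
\be
1\le{\cal Z}\,e^{LE_0(\beta)\cosh\eta}\le\sum_n\exp\left[-Le^{-|\eta|}\big(E_n(\beta)-E_0(\beta)\big)\right].
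\ee
The last sum tends to 1 as $L\to\infty$. Therefore, for every real $\eta$,
\be
\lim_{L\to\infty}\frac1L\ln{\cal Z}=-f_k(T)\,\beta\cosh\eta .
\label{lim}
\ee

\medskip
\noindent{\it Step 3. Convexity.} Fix a length $\ell>0$, put $u=\beta^2$, and choose $e^{\eta}=\beta/\ell$. The first form of (\ref{boost}) becomes
\be
{\cal Z}=\sum_n\exp\left[-\frac{u}{2\ell}\big(E_n(L)-p_n(L)\big)-\frac{\ell}{2}\big(E_n(L)+p_n(L)\big)\right].
\ee
The levels here do not depend on $u$. Hence $\partial_u^2\ln{\cal Z}$ is the variance of $(E-p)/2\ell$, and $\ln{\cal Z}$ is convex in $u$. Convexity survives the limit (\ref{lim}). Since $\beta\cosh\eta=(u+\ell^2)/2\ell$, the function $(u+\ell^2)f_k$ is concave in $u$ for every $\ell$. Letting $\ell\to0$, we find that $g(u)=uf_k$ is concave in $u$.

Now let $T^2=\lambda T_1^2+(1-\lambda)T_2^2$ with $0<\lambda<1$. The point $u=1/T^2$ is the average of $1/T_1^2$ and $1/T_2^2$ with the weights $\lambda T_1^2/T^2$ and $(1-\lambda)T_2^2/T^2$. Writing the concavity of $g$ for these points and multiplying by $T^2$, one obtains
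\be
f_k(T)\ge\lambda f_k(T_1)+(1-\lambda)f_k(T_2).
\label{conc}
\ee
This proves (\ref{main1}).

\medskip
To turn concavity into bounds one needs the slope at $T=0$. We take it from the first correction in (\ref{est}), the L\"uscher term \cite{L81,PA}.
\begin{description}
\item{(B)} In a sufficiently wide tube the only gapless excitations in the sector $k=1$ are the two transverse modes of the string, so that
\be
\Phi_1(T)=\sigma_0-\frac{\pi}{3}T^2+o(T^2),\qquad T\to0 .
\label{lus}
\ee
The pressure is exponentially small in this limit. The same expansion holds for $\sigma(T)$ at $N_c=\infty$.
\end{description}
Additional massless modes would only strengthen the upper bounds below.

A concave function lies below its tangents and above its chords. For all $T\le T_1$ this gives
\be
\sigma_0-\frac{T^2}{T_1^2}\left[\sigma_0-\sigma(T_1)+w^2P(T_1)\right]
\le\sigma(T)-w^2P(T)\le\sigma_0-\frac{\pi}{3}T^2 .
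\label{bandN}
\ee
Moreover, the combination
\be
\sigma(T)-w^2P(T)+\frac{\pi}{3}T^2
\label{comb}
\ee
is concave in $T^2$ with zero initial slope, and so it never increases. The VDM requires a combination of $\sigma^2$ and $P_h$ to be constant. What the gauge theory provides instead is the monotonic combination (\ref{comb}).

All quantities in (\ref{bandN}), including $\sigma_0$, refer to the same finite $w$. They are expected to approach their infinite-volume values exponentially in the product of $w$ and the lightest screening mass \cite{L86}. One cannot send $w$ to infinity in (\ref{bandN}), because the term $w^2P$ would then dominate.

\section{The large $N_c$ limit and the deconfining temperature}

At large $N_c$ the pressure of the confined phase is of order $N_c^0$, as is the string tension. The limit $N_c\to\infty$ in (\ref{bandN}) therefore does not remove the pressure. It can be removed by putting many strings into the same tube. We use the following standard large $N_c$ properties \cite{Th,NN,LP}.
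\begin{description}
\item{(C)} For fixed $k$, $T<T_c$ and $w>1/T_c$, the pressure $P(T)$ stays bounded as $N_c\to\infty$, while $\sigma_k(T)\to k\sigma(T)$. The limiting tension $\sigma(T)$ is positive and independent of $w$.
\end{description}
The relation $\sigma_k\to k\sigma$ expresses the absence of interaction between strings at $N_c=\infty$.

Take $T_1,T_2<T_c$ and $T^2=\lambda T_1^2+(1-\lambda)T_2^2$. For any function $F$ write
\[
\Delta F=F(T)-\lambda F(T_1)-(1-\lambda)F(T_2).
\]
Eq.~(\ref{conc}) states that $\Delta\sigma_k\ge w^2\Delta P$. The right side does not depend on $k$. By (C) it is larger than some constant $-M$ for all large $N_c$. Taking $N_c\to\infty$ at fixed $k$, we obtain
\be
k\,\Delta\sigma\ge-M\qquad\mbox{for all }k=1,2,\dots
\label{ktrick}
\ee
Dividing by $k$ and letting $k\to\infty$ gives $\Delta\sigma\ge0$, which proves (\ref{main2}).

For a fixed number of flavors, quark loops do not change $\sigma(T)$ or $T_c$ at leading order in $1/N_c$. The result therefore applies also to QCD with quarks of any mass in the 't~Hooft limit.

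Let $\sigma_c\ge0$ be the limit of $\sigma(T)$ as $T\to T_c$ from below. The tangent at $T=0$ and the chord ending at $T_c$ give
\be
\boxed{\;\sigma_0-(\sigma_0-\sigma_c)\frac{T^2}{T_c^2}\;\le\;\sigma(T)\;\le\;\sigma_0-\frac{\pi}{3}T^2,\qquad 0\le T<T_c\;}
\label{band}
\ee
If $\sigma_c$ is not known, one still has $\sigma(T)\ge\sigma_0(1-T^2/T_c^2)$.

The upper bound says that the free energy of the string never exceeds that of its two massless modes taken as free. For the infinitely long flux tube this is the inequality $Z\ge Z_{\rm free}$ proposed in \cite{AH}, here with arbitrary particle production and massive excitations on the string. Their bound for an open string of finite length is a different statement, which we do not derive.

At $T\to T_c$ the upper bound gives
\be
T_c^2\le\frac{3}{\pi}(\sigma_0-\sigma_c),\qquad\mbox{in particular}\quad
\frac{T_c}{\sqrt{\sigma_0}}\le\sqrt{\frac3\pi}=0.977 .
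\label{Tc}
\ee
No information on the plasma phase or on the order of the transition enters here. For comparison, the square root in (\ref{est}) vanishes at $T=0.691\sqrt{\sigma_0}$, but this well-known estimate \cite{PA} uses the expansion outside its domain of validity.

At finite $N_c$, eq.~(\ref{bandN}) and $\sigma\ge0$ give instead
\be
T_c^2\left[\frac{\pi}{3}-(wT_c)^2\,\frac{P(T_c)}{T_c^4}\right]\le\sigma_0 ,
\label{TcN}
\ee
with $P$ and $\sigma_0$ taken at the given $w$. Thus $T_c$ can exceed the bound (\ref{Tc}) substantially only if the pressure at the transition is large.

The derivation applies equally to $2+1$ dimensions. There one replaces $w^2$ by $w$ and $\pi/3$ by $\pi/6$.

\section{The behavior of the gluonic and quark condensates below $T_c$}

In this section $N_c=\infty$. If $\sigma(T)$ has a corner, derivatives are understood as one-sided.

The entropy of the string per unit length is $s=-d\sigma/dT$. By (\ref{main2}) the ratio $s/T=-2\,d\sigma/dT^2$ cannot decrease. Comparing the tangent at $T$ with the chord from $0$ to $T$, one obtains
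\be
\frac{s(T)}{T}\ge\frac{2[\sigma_0-\sigma(T)]}{T^2}\ge\frac{2\pi}{3}.
\label{entr}
\ee
The fall of $\sigma(T)$ must therefore accelerate all the way to $T_c$. A plateau or a flattening tail is impossible in the confined phase.

This property can be stated in terms of the gluon condensate. We normalize $G_2$ by the trace anomaly, $\lan T^\mu_\mu\ran=-(b/8)G_2$ with $b=11N_c/3$, so that $G_2=(\alpha_s/\pi)\lan G^a_{\mu\nu}G^a_{\mu\nu}\ran$ at leading order. Let $G_2(x_\perp,T)$ be the condensate in the presence of a long string. The amount expelled per unit length is
\be
D(T)=\frac b8\int d^2x_\perp\left[G_2(T)-G_2(x_\perp,T)\right].
\ee
The finite-temperature action sum rule (eq.~(31) of \cite{Ch}) states that the excess of $\int d^3x\,T^\mu_\mu$ due to a static pair with free energy $V(R,T)$ equals $(1+R\partial_R-T\partial_T)V$. Its term linear in $R$ is
\be
D(T)=2\sigma-T\frac{d\sigma}{dT}=2\left(\sigma-T^2\frac{d\sigma}{dT^2}\right).
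\label{sum}
\ee
Thus $D/2$ is the intercept at $T^2=0$ of the tangent to the graph of $\sigma$ against $T^2$. For a concave function this intercept cannot decrease as the point of tangency moves to the right. Hence
\be
D(T_2)\ge D(T_1)\ge2\sigma_0\qquad\mbox{for }T_1<T_2<T_c .
\label{Dmon}
\ee
Although the tension falls, the string expels at least as much condensate at every higher temperature.

Eq.~(\ref{sum}) can be written as $d[(\sigma-\sigma_0)/T^2]/dT=-(D-2\sigma_0)/T^3$. Integrating with the initial condition (\ref{lus}), one finds
\be
\sigma(T)=\sigma_0-\frac{\pi}{3}T^2-T^2\int_0^T\frac{dt}{t^3}\left[D(t)-2\sigma_0\right],
\label{rep}
\ee
where the bracket is nonnegative and nondecreasing by (\ref{Dmon}).

In this form the idea of \cite{LS}, that the fall of $\sigma$ is tied to a loss of gluon condensate, is correct. The relevant loss is the one localized on the string. The bulk condensate changes only by $(b/8)[G_2(0)-G_2(T)]=\epsilon_h-3P_h$, where $\epsilon_h$ is the hadron energy density. This is of order $N_c^0$, while $bG_2(0)$ is of order $N_c^2$. The quark condensate is also known to be independent of $T$ below $T_c$ at leading order \cite{NG}. Since $\sigma$ falls by at least $\pi T^2/3$, the relations $G_2(T)\propto\sigma^2(T)$ and $\lan\bar qq\ran(T)\propto\sigma^{3/2}(T)$ of \cite{LS} cannot hold at large $N_c$.

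\section{The string tension vs lattice data}

Bringoltz and Teper \cite{BT} measured the Polyakov loop mass $m$ for $SU(12)$ on lattices with five time slices. From their Table IV one obtains $T=1/(5a)$ and $\sigma(T)/\sigma_0=am/(5a^2\sigma_0)$, where $a$ is the lattice spacing. Their transition temperature is $T_c=0.5735\sqrt{\sigma_0}$, with an error of about one percent. Their fourth point coincides with it within this error, and we use that point as input:
\be
T_c=0.575\sqrt{\sigma_0},\qquad\sigma_c=0.550(28)\,\sigma_0 .
\label{input}
\ee
These values satisfy (\ref{Tc}), which requires $T_c\le0.66(2)\sqrt{\sigma_0}$.

\begin{table}[!htb]
\caption{The ratio $\sigma(T)/\sigma_0$ from the $SU(12)$ data of \cite{BT} and the bounds (\ref{band}). Only the statistical errors of $am$ are shown.}
\label{t1}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$T/\sqrt{\sigma_0}$ & 0.517 & 0.536 & 0.555 & 0.575\\
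\hline
upper bound & 0.720 & 0.699 & 0.677 & 0.654\\
lattice & 0.767(33) & 0.679(35) & 0.611(28) & 0.550(28)\\
lower bound & 0.636(23) & 0.609(24) & 0.580(26) & input\\
\hline
\end{tabular}
\end{center}
\end{table}

The comparison is shown in Table~\ref{t1}. The first point exceeds the upper bound by 1.4 standard deviations, and the others satisfy the bounds. The lattices are coarse, $a\sqrt{\sigma_0}\approx0.35$--$0.39$, so this is a consistency check and not a precision test.

\begin{table}[!htb]
\caption{The bounds (\ref{band}) on $\sigma(T)/\sigma_0$ for the central values (\ref{input}), the square root in eq.~(\ref{est}), and the VDM law (\ref{vdm}).}
\label{t2}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$T/T_c$ & 0.3 & 0.5 & 0.7 & 0.9\\
\hline
upper bound & 0.969 & 0.913 & 0.830 & 0.720\\
lower bound & 0.960 & 0.888 & 0.780 & 0.636\\
\hline
$\sqrt{1-2\pi T^2/3\sigma_0}$ & 0.968 & 0.909 & 0.813 & 0.663\\
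$\sqrt{1-T^4/T_c^4}$ & 0.996 & 0.968 & 0.872 & 0.586\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{t2} shows that the allowed band is narrow. Apart from the error of the input, one measurement at $T_c$ fixes $\sigma(T)$ to about $\pm0.05\,\sigma_0$ in the whole confined phase, and to $\pm0.013\,\sigma_0$ at $T_c/2$.

The VDM law conflicts with the upper bound, whatever the value of $\sigma_c$. Put $y=T^2/T_c^2$ and $\kappa=\pi T_c^2/3\sigma_0\le1$. Then $\sqrt{1-y^2}>1-\kappa y$ precisely when
\be
0<y<\frac{2\kappa}{1+\kappa^2}.
\ee
For (\ref{input}) one has $\kappa=0.346$, and this is the range $T<0.79\,T_c$. For a free gas with fixed masses $P_h/T^4$ does not decrease, so that $P_h(T)/P_h(T_c)\le y^2$. With such a gas the first form of (\ref{vdm}) violates the bound at least in the same range.

For $N_c=3$ one has to keep the pressure term in (\ref{bandN}). Its size can be estimated by replacing $P$ with the infinite-volume pressure. The lightest glueball, with mass about $5.4\,T_c$, gives $P\approx5\cdot10^{-5}T^4$ at $T_c/2$. Near $0.9\,T_c$ the lattice pressure is about $10^{-2}T^4$ \cite{Bo}. For $w=4/T$ the term $w^2P$ is then about $0.1$ and $15$ percent of $\pi T^2/3$, respectively. The upper bound should therefore be nearly as restrictive for $SU(3)$ gluodynamics, except close to $T_c$.

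\section{Discussion and conclusions}

(1) The string tension and the pressure are connected in gluodynamics by the concavity property (\ref{main1}). It follows from locality, unitarity and Lorentz invariance, and needs no postulate on the vacuum energy. Together with the L\"uscher term it gives the bounds (\ref{bandN}) and (\ref{TcN}) for every $N_c$.

(2) At large $N_c$ the sectors with many strings remove the pressure, and $\sigma$ is concave in $T^2$. This gives the two-sided bound (\ref{band}) and the bound (\ref{Tc}) on $T_c$. Unlike the series (\ref{est}), they hold in the whole confined phase. They do not assume a thin string, a particular string action or integrability.

(3) The same concavity explains why the fall of $\sigma(T)$ accelerates. In terms of the fields it means that the condensate deficit in the flux tube cannot decrease with temperature, eqs.~(\ref{Dmon}) and (\ref{rep}). The VDM law (\ref{vdm}) is incompatible with these results at large $N_c$, so it cannot be derived as a general law of the gauge theory.

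(4) Our results are inequalities. They do not determine $T_c$, and the value $0.977\sqrt{\sigma_0}$ lies well above the measured one. At finite $N_c$ they refer to a finite transverse size. For $N_c=3$ with light quarks the string breaks and the flux is not conserved, so they apply only as the leading order in $1/N_c$. It remains open whether the square root in (\ref{est}), which is below our upper bound, is itself an upper bound on $\sigma(T)$ at large $N_c$.

\end{document}
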